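\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Tn}{\mathcal{T}_n}
\newcommand{\ind}{\mathbb{I}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{\bf A Short Proof of the Gamma Process Limit\\ for Random Warp Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stochastic methods for aligning curves require a distribution on warp maps. Bharath and Kurtek obtain one as a limit: transformed sums of spacings, attached to the points of a random partition of $[0,1]$, converge to the jumps of a time-changed Gamma process. We give a short proof of their theorem. Once the order statistics are written in terms of Poisson arrival times, a single identity shows that (1) each jump converges, and (2) the jumps are dominated by one summable sequence. Convergence of the point processes and of the step processes is then immediate, and an elementary bound on the $M_1$ distance handles linear interpolation. The unimodality hypothesis of the original theorem is not needed, and its smoothness hypotheses reduce to continuity of a density at one point.
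\end{abstract}

\section{Introduction}
\label{introduction}

Two curves on $[0,1]$ are aligned by composing one of them with a warp map, an increasing homeomorphism of the interval. Both Bayesian alignment and stochastic search call for random warp maps, and in practice these are built from finitely many random increments. One then wants to know which distribution is being approximated as the number of increments grows.

\subsection{Motivation and related work}

\citet{BK}, henceforth BK, show that the fixed-partition construction of \citet{CDH} degenerates in the limit. Their main result (Theorem 2 in the arXiv version) is that a construction on random partitions has a non-degenerate limit. This limit is a time-changed Gamma process, whose normalization is the Dirichlet process of \citet{Ferguson}.

Their proof, the only one we know of, compares laws in total variation. It first treats uniform spacings, using a quantitative exponential approximation. General spacings are reduced to that case through inequalities for product measures and a theorem that upgrades weak convergence of unimodal laws to convergence in total variation. A continuous mapping argument then leads from point processes to sample paths.

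We compare the random variables themselves. The device is classical: uniform order statistics are ratios of Poisson arrival times. Its use to obtain a series as the limit of sums is due to \citet{LWZ}, in the setting of stable laws. Closest to the present problem, \citet{ZA} use the same ratios to approximate the series of \citet{FK} for the Gamma process, with quantiles of Gamma distributions as weights. \citet{AZ} treat the beta process by point process convergence and truncation. These papers concern other weights, and none of their limit theorems is used here.

\subsection{Contributions}

We prove both parts of BK's theorem, under weaker hypotheses and with almost sure convergence on a suitable probability space (Theorem \ref{main}). What is particular to this note is the factorization \eqref{key}, which yields the limit of each jump and a summable bound for all of them at once. It removes the total variation estimates, the distinction between uniform and non-uniform spacings, and the continuous mapping step. The limiting arguments that remain are the strong law of large numbers and dominated convergence for series.

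Section \ref{construction} describes the construction and states the result, and Section \ref{discussion} comments on its scope. Complete proofs are in the Supplementary Material, which follows the references.

\section{Construction via random partitions}
\label{construction}

Let $H$ be a continuous distribution function on $[0,1]$ with $H(0)=0$, and let $t_1,t_2,\ldots$ be i.i.d.\ from $H$. The points $0,t_1,\ldots,t_{n-1},1$ form the random partition $\Tn(H)$. Let $f:[0,1]\to[0,\infty)$ be a density with distribution function $F$ and quantile function $Q$. Independently of the $t_i$, take the order statistics $x_{1:n}<\cdots<x_{n-1:n}$ of $n-1$ draws from $f$, and put $x_{0:n}=0$ and $x_{n:n}=1$. The spacings $p_i=x_{i:n}-x_{i-1:n}$ have partial sums $p_1+\cdots+p_i=x_{i:n}$. For constants $\zeta_{i,n}\in[0,1]$, set
\[
z_{i,n}:=n\,f(Q(\zeta_{i,n}))\,x_{i:n},\qquad 1\le i\le n .
\]

The Gamma subordinator $\G$ has independent increments, with $\G(t)-\G(s)$ Gamma distributed with shape $t-s$ and scale one. Its L\'evy measure is $\lambda(dy)=y^{-1}e^{-y}dy$. The tail $\Lambda(y):=\lambda([y,\infty))$ is a continuous decreasing bijection of $(0,\infty)$. We write $\psi$ for its inverse, which BK denote by $\lambda^{-1}$. The objects of interest are
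\[
\Po_n:=\sum_{i=1}^n\delta_{(t_i,\psi(z_{i,n}))},\qquad
G_n(t):=\sum_{i=1}^n\psi(z_{i,n})\,\ind_{t_i\le t},\quad t\in[0,1].
\]
Point measures live on $[0,1]\times(0,\infty]$ and carry the vague topology.

Two conventions are left open in BK, and we allow either choice in each. The $n$th atom may sit at $t_n$ or at the endpoint $1$. The linear interpolant $G_n^l$ of $G_n$ may take as its knots the partition $\Tn(H)$ or the grid $\{j/n:0\le j\le n\}$.

\subsection{The limit theorem}

\begin{theorem}
\label{main}
Suppose that $f$ is continuous at $0$, that $m:=\inf_{[0,1]}f>0$, and that $\zeta_{i,n}\to0$ as $n\to\infty$ for each fixed $i$.
\begin{enumerate}[(1)]
\item $\Po_n$ converges in distribution, in the vague topology, to the Poisson point process $\Po$ with intensity $H(dt)\times\lambda(dy)$.
\item $G_n$ converges in distribution to $\G\circ H$ in the Skorohod $J_1$ topology, and $G_n^l$ does so in the $M_1$ topology.
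\end{enumerate}
There are copies of these objects on one probability space for which all three limits hold almost surely, and for which the convergence of $G_n$ is uniform on $[0,1]$.
\end{theorem}

Normalization gives the Dirichlet process $\D\circ H:=(\G\circ H)/\G(1)$.

\begin{corollary}
\label{normalized}
Under the same hypotheses, $G_n/G_n(1)$ and $G_n^l/G_n(1)$ converge in distribution to $\D\circ H$, in the $J_1$ and $M_1$ topologies respectively.
\end{corollary}

\noindent\textbf{Remark 1.} Theorem \ref{main} contains Theorem 2 of BK. They take $H$ absolutely continuous and $\max_i|\zeta_{i,n}-i/n|=O(1/n)$, which gives $\zeta_{i,n}\to0$. Their density is positive on $(0,1)$ and is required to satisfy the conditions of their Corollary 1. These include twice differentiability of $F$ and $\inf f\circ Q>0$, so $f$ is continuous and bounded away from zero. We do not use their bound on $f'$ or their assumption that the $p_i$ have unimodal densities.

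\medskip
\noindent\textbf{Remark 2.} The lower bound on $f$ cannot simply be omitted. For $f(x)=2(1-x)$ we have $f(Q(u))=2\sqrt{1-u}$, so the choice $\zeta_{n,n}=1-n^{-2}$ gives $z_{n,n}=2$. Every $\Po_n$ then has an atom in the compact set $[0,1]\times\{\psi(2)\}$, and so would any limit. The process $\Po$ almost surely has none.

\medskip
\noindent\textbf{Remark 3.} Part (2) is not a formal consequence of Part (1). Adding $n$ atoms of height $1/n$ at the times $j/n$ leaves the vague limit unchanged, but adds the drift $t$ to the limit of the sums. The summation map, whose continuity BK invoke, is thus not vaguely continuous unless small atoms are discarded. The bound \eqref{dom} below provides the control of small atoms that is needed.

\section{Discussion}
\label{discussion}

The density $f$ enters the proof only through a ratio that tends to one and is bounded below. This explains why the limit does not depend on $f$. The L\'evy measure enters the convergence argument only through the continuity, monotonicity and integrability of $\psi$. In particular, a concentration parameter $\theta>0$ is accommodated by replacing $\psi(x)$ with $\psi(x/\theta)$, and the limit becomes $\G(\theta H(\cdot))$.

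Like the theorem it reproves, Theorem \ref{main} concerns the weights $\psi(z_{i,n})$. The sampler that BK use in practice (their Algorithm 2) draws Dirichlet weights instead, and we make no claim about it. That sampler is re-examined by \citet{LCD}.

\section*{Supplementary Material: Proofs of the results}

Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process independent of the $t_i$, and let $\|\cdot\|$ be the supremum norm on $[0,1]$. We use three textbook facts.
\begin{enumerate}[(a)]
\item The vector $(\Gamma_1/\Gamma_n,\ldots,\Gamma_{n-1}/\Gamma_n)$ is distributed as the order statistics of $n-1$ independent uniform variables on $[0,1]$ \citep{Pyke}.

\item Put $J_i:=\psi(\Gamma_i)$. Then $\Po:=\sum_{i\ge1}\delta_{(t_i,J_i)}$ is Poisson with intensity $H(dt)\times\lambda(dy)$, and $G(t):=\sum_{i\ge1}J_i\ind_{t_i\le t}$ has the law of $\G\circ H$. This is the series of \citet{FK}. The first claim follows from the marking and mapping theorems \citep{Kingman}, since $\psi(x)\ge y$ exactly when $x\le\Lambda(y)$. For the second, $G$ has independent increments, and Campbell's formula gives $Ee^{-r(G(t)-G(s))}=(1+r)^{-(H(t)-H(s))}$ for $r\geq0$ and $s<t$.

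\item The completed graph of a c\`adl\`ag function is its graph with the jumps filled in by vertical segments. Traverse two completed graphs continuously and in order, and record the largest distance, in the maximum norm of the plane, between simultaneous positions. The infimum over such traversals is a metric $d_{M_1}$, which defines the $M_1$ topology. Both $d_{M_1}$ and the $J_1$ metric are at most the uniform distance \citep[Chapters 3 and 12]{Whitt}.
\end{enumerate}

\noindent\textbf{Proof of Theorem \ref{main}:} Since $f\ge m$, the function $F$ is a homeomorphism of $[0,1]$ with inverse $Q$. By (a), we may take $x_{i:n}=Q(\Gamma_i/\Gamma_n)$ for $1\le i\le n$ without changing the law of $\Po_n$, $G_n$ or $G_n^l$. It suffices to prove almost sure convergence for these copies.

Let $\bar f(x):=F(x)/x$ and $\bar f(0):=f(0)$. This function is positive and continuous on $[0,1]$, and we call its maximum $M$. Since $\bar f(x_{i:n})\,x_{i:n}=\Gamma_i/\Gamma_n$,
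\begin{equation}
\label{key}
z_{i,n}=\frac{f(Q(\zeta_{i,n}))}{\bar f(x_{i:n})}\cdot\frac{n}{\Gamma_n}\cdot\Gamma_i .
\end{equation}
Work on the almost sure event that $\Gamma_k/k\to1$. On it there are $0<a\le b<\infty$, depending on the outcome, with $a\le\Gamma_k/k\le b$ for all $k$. We read off two facts from \eqref{key}.
\begin{itemize}
\item For fixed $i$, both $Q(\zeta_{i,n})$ and $x_{i:n}$ tend to $0$. The first two factors therefore tend to $1$, and $z_{i,n}\to\Gamma_i$.
\item For all $i\le n$, we have $z_{i,n}\ge ci$ with $c:=ma/(Mb)>0$.
\end{itemize}

In particular, the $n$th atom has height at most $\psi(cn)\to0$, wherever it sits. It eventually lies outside any given compact set, and deleting it changes $G_n$ and $G_n^l$ by at most $\psi(cn)$ in norm. We therefore delete it, and put $J_{i,n}:=\psi(z_{i,n})$ for $i<n$ and $J_{i,n}:=0$ for $i\ge n$. As $\psi$ is continuous and decreasing,
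\begin{equation}
\label{dom}
J_{i,n}\to J_i,\qquad 0\le J_{i,n},\,J_i\le\psi(ci),\qquad
\sum_{i\ge1}\psi(ci)\le\frac1c\int_0^\infty\psi(x)\,dx=\frac1c .
\end{equation}
The last equality holds because $\int_0^\infty\psi=\int_0^\infty\Lambda=\int_0^\infty y\,\lambda(dy)=1$.

\medskip
\noindent\emph{Proof of Part (1):} Let $\phi$ be continuous with compact support, so that $\phi(t,y)=0$ for $y$ below some $\epsilon>0$. Choose $K$ with $\psi(cK)<\epsilon$. By \eqref{dom}, for $n\geq K$,
\[
\int\phi\,d\Po_n=\sum_{i<K}\phi(t_i,J_{i,n})\longrightarrow\sum_{i<K}\phi(t_i,J_i)=\int\phi\,d\Po .
\]

\noindent\emph{Proof of Part (2):} By \eqref{dom} and dominated convergence,
\[
\|G_n-G\|\le\sum_{i\ge1}|J_{i,n}-J_i|\longrightarrow0 .
\]
This gives uniform convergence, and hence $J_1$ convergence. By (c), it remains to show that $d_{M_1}(G_n,G_n^l)\to0$.

For any knots $0=s_0<\cdots<s_n=1$,
\begin{equation}
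\label{box}
d_{M_1}(G_n,G_n^l)\le\max_{j}\,\min\bigl\{s_j-s_{j-1},\ G_n(s_j)-G_n(s_{j-1})\bigr\}.
\end{equation}
To see this, note that both functions are nondecreasing, so each completed graph can be traversed using the sum of the two coordinates as the parameter. (This is the device familiar from L\'evy's metric on distribution functions.) Both graphs pass through the points $(s_j,G_n(s_j))$, and between two consecutive such points both stay in the rectangle that the points span. Two points of a rectangle with the same coordinate sum differ by a vector $(\delta,-\delta)$, so $|\delta|$ is at most the shorter side. This proves \eqref{box}.

For the grid, \eqref{box} is at most $1/n$. For $\Tn(H)$, the $t_i$ are almost surely distinct points of $(0,1)$. The cell ending at $t_i$ has increment $J_{i,n}$ and some width $w_{i,n}$, and the last cell has increment zero. Hence, for every $K$ and $n\ge K$,
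\[
d_{M_1}(G_n,G_n^l)\le\psi(cK)+\sum_{i<K}w_{i,n}.
\]
We claim that $w_{i,n}\to0$ for each $i$. The variables $H(t_j)$ are i.i.d.\ uniform, so almost surely they are dense in $[0,1]$ and none equals $H(q)$ for a rational $q$. For rational $q\in[0,t_i)$ we then have $H(q)<H(t_j)<H(t_i)$ for some $j$. This forces $q<t_j<t_i$, so $w_{i,n}<t_i-q$ for all large $n$, and the claim follows. Letting $n\to\infty$ and then $K\to\infty$ finishes the proof. \qed

\medskip
\noindent\textbf{Proof of Corollary \ref{normalized}:} For the copies above, $G_n(1)\to G(1)>0$ almost surely. The functions $G_n$ and $G_n^l$ take values in $[0,G_n(1)]$, so dividing them by $G(1)$ instead of $G_n(1)$ makes a difference of at most $|1-G_n(1)/G(1)|\to0$ in norm. Division by the constant $G(1)$ preserves both uniform and $M_1$ convergence, and $G/G(1)$ has the law of $\D\circ H$. \qed

\end{document}
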